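# Adiabatic Algorithm for SAT: the sharp time step and the worst-case number of iterations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The gate-based adiabatic algorithm for SAT alternates a transverse-field mixer and a clause Hamiltonian with a fixed time step $\tau$. We determine which steps guarantee convergence and how many iterations the worst case requires. Let $n$ be the number of variables and $M$ the range of the number of violated clauses. The algorithm converges to an optimal assignment, at an explicit rate, whenever $\tau\max(n,M)<\pi$. No spectral gap is assumed, and the constant $\pi$ is optimal for both $n$ and $M$. For every $k\ge2$, the worst-case number of iterations on $k$-SAT is $(n!)^{2k+o(1)}$, with matching upper and lower bounds. The same law holds for the duration of the continuous-time algorithm. We also compute the limiting output distribution on the example of Bourreau, Fleury and Lacomme.

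## 1. Introduction

Two questions arise for any optimization heuristic: whether it reaches an optimum given enough time, and how much time is enough. (Bourreau et al., 2022) describe adiabatic optimization (Farhi et al., 2000) as an explicit loop with time step $\tau=1$. They support it by an informal argument and by experiments on a three-variable formula. We answer both questions for this loop with a general step $\tau$.

Convergence is classical when the step tends to zero (Farhi et al., 2014; Binkowski et al., 2023). For a fixed step, the best guarantees we know are those of (An et al., 2025), which extend (Yi, 2021), and their randomized version (Cunningham and Roland, 2026). Up to polynomial factors, they require $\tau\le\Delta_*^{1/2}$ and give $\Delta_*^{-7/2}$ iterations, where $\Delta_*$ is the minimum gap of the interpolating Hamiltonian. For SAT this gap is unknown in advance and can be factorially small. Large steps are known to fail when eigenvalues wrap around the unit circle (Tanaka and Miyamoto, 2007; Kremenetski et al., 2023).

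For the running time, (Morita and Nishimori, 2007) give a general lower bound on the Hamiltonian gap, and (van Dam and Vazirani, 2003) give 3-SAT instances with exponentially small gaps. Still smaller gaps were predicted by perturbative arguments (Altshuler et al., 2010). We know of no matching upper and lower bounds.

We prove the following results.

1. Every step with $\tau\max(n,M)<\pi$ gives convergence on every formula, whatever its gap or number of solutions (Theorem 1).
2. Neither $\tau n<\pi$ nor $\tau M<\pi$ can be relaxed. In particular, the unit-step algorithm fails on a four-variable formula (Theorem 2).
3. On $k$-SAT, $n^{(2k+o(1))n}$ iterations always suffice, and on explicit formulas every shorter run fails (Theorem 3). On these formulas the earlier guarantee is no better than $n^{(7k/2-o(1))n}$.

Section 2 proves convergence. Section 3 constructs the extremal formulas and ends with the three-variable example. Section 4 concludes.

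## 2. Adiabatic approach with a fixed step

### 2.1. Principles

Let $H_P$ be the diagonal operator that counts violated clauses, and let $H_D=-\sum_jX_j$. We write

$$A=-H_D,\qquad C=H_P-\min H_P,\qquad M=\|C\|,\qquad N=2^n .$$

We assume $M\ge1$, since otherwise every assignment is optimal. An assignment $x$ is identified with $|x\rangle$, so that $A$ is the adjacency matrix of the hypercube. Up to a global phase, one iteration is

$$U(s)=e^{-i\gamma C}e^{i\beta A},\qquad \beta=\tau(1-s),\quad\gamma=\tau s .$$

The algorithm applies $U(0),U(1/T),\dots,U(1)$ to $|+\rangle^{\otimes n}$ and measures. Let $p_T$ be the probability of obtaining an optimal assignment. Our step condition is

$$\tau\max(n,M)\le\omega<\pi . \tag{1}$$

It implies $\beta n+\gamma M\le\omega$. We set $c=\cos(\omega/2)$.

We use Rellich's theorem: a unitary matrix that is analytic in one real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis (Kato, 1976, ch. II). Primes denote derivatives in $s$. Since $U'=-i\tau(CU+UA)$, a branch $U\psi=e^{-i\theta}\psi$ satisfies

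$$\theta'=\tau\langle\psi|C+A|\psi\rangle . \tag{2}$$

Likewise $|\partial\theta/\partial\beta|\le n$ at fixed $\gamma$. Turning on $\beta$ from $0$ therefore gives phases $\theta_0\le\dots\le\theta_{N-1}$ with

$$|\theta_j-\gamma C_j|\le\beta n, \tag{3}$$

where $C_0\le C_1\le\cdots$ are the sorted costs. The phases lie in $I=[-\beta n,\beta n+\gamma M]$, which has length at most $2\omega$. As $\sin\omega/\omega\ge c/2$,

$$|e^{-i\theta_j}-e^{-i\theta_l}|\ge c\,|\theta_j-\theta_l|/2 . \tag{4}$$

We call $\Delta=\theta_1-\theta_0$ the *gap* and the eigenvector of $\theta_0$ the *ground state*. At $s=0$ the ground state is $|+\rangle^{\otimes n}$.

### 2.2. Algorithm

#### 2.2.1. Preliminary remarks

This subsection assumes only that $\beta>0$ and $\beta n+\gamma M\le\omega$. The Perron–Frobenius theorem does not apply to the complex matrix $U$. It does apply after the tangent substitution that (Fishman et al., 1982) introduced for the kicked rotor.

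For $\theta\in I$, put

$$V=\tfrac12(\gamma C-\theta),\qquad W=\tan(\beta A/2),\qquad K(\theta)=\tan V-W .$$

The arguments of both tangents have norm at most $\omega/2$. Thus $K(\theta)$ is a real symmetric matrix, with eigenvalues $\kappa_0(\theta)\le\kappa_1(\theta)\le\cdots$.

**Lemma 1.** *We have $\kappa_j(\theta_j)=0$ for every $j$, and $\Delta\ge2c^2\kappa_1(\theta_0)$.*

*Proof.* The equation $U\psi=e^{-i\theta}\psi$ reads $(e^{2iV}-e^{i\beta A})\psi=0$. Expanding the exponentials in sines and cosines gives

$$e^{2iV}-e^{i\beta A}=2i\,e^{iV}\big(\sin V-(\cos V)W\big)\cos(\beta A/2)\,e^{i\beta A/2}. \tag{5}$$

Hence the multiplicity of $\theta$ is $\dim\ker K(\theta)$. The derivative $\partial_\theta K=-\frac12\cos^{-2}V$ lies between $-1/(2c^2)$ and $-1/2$, so each $\kappa_j$ is strictly decreasing. There are $N$ zeros in total, so each $\kappa_j$ has exactly one, and these zeros come in increasing order. The bound on the derivative gives $\kappa_1(\theta_0)\le\Delta/(2c^2)$. ∎

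**Proposition 1.** *Let $R=(n+\gamma M/\beta)/c$, and let $u,v$ be real orthonormal eigenvectors of $K(\theta_0)$ for $\kappa_0,\kappa_1$. Let $G$ be the Gram determinant of their restrictions to a set $\mathcal B$ of Hamming diameter at most $d\le n$. Then*

$$\Delta\ge\frac{2c^2\beta\,G}{n2^n}\cdot\frac{d!}{(2R)^d}. \tag{6}$$

*Taking for $\mathcal B$ the whole cube gives*

$$\Delta\ge\frac{2c^2\beta}{n}\Big(\frac{n}{4eR}\Big)^n>0 . \tag{7}$$

*Proof.* The Taylor coefficients of the tangent are nonnegative, so $W\ge\beta A/2$ entrywise. By Perron–Frobenius we can take $u>0$.

We have $Wu=(\tan V)u$, and the entries of $\tan V$ are at most $(\beta n+\gamma M)/(2c)$. Hence $Au\le Ru$ entrywise, and by iteration $A^iu\le R^iu$. Points $a,x$ at distance $i$ are joined by $i!$ shortest paths, so

$$u_a\ge i!\,R^{-i}u_x .$$

Put $h_x=v_x/u_x$. Since $K(\theta_0)u=0$,

$$\kappa_1(\theta_0)=\sum_{\{x,y\}}W_{xy}u_xu_y(h_x-h_y)^2\ge\frac\beta2\,\mathcal E,\qquad \mathcal E=\sum_{\text{edges }\{a,b\}}u_au_b(h_a-h_b)^2 .$$

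We now use the path method (Diaconis and Stroock, 1991). Join $x,y\in\mathcal B$ by a shortest path. For an edge $\{a,b\}$ of this path, let $i$ be the distance from $x$ to $a$ and $j$ the distance from $b$ to $y$. As $i+j\le d\le2R$,

$$\frac{u_xu_y}{u_au_b}\le\frac{R^{i+j}}{i!\,j!}\le\frac{(2R)^{i+j}}{(i+j)!}\le Q:=\frac{(2R)^d}{d!}.$$

Cauchy–Schwarz along the path gives $u_xu_y(h_x-h_y)^2\le nQ\mathcal E$. By Lagrange's identity and $(\sum_xu_x)^2\le2^n$,

$$G=\sum_{\{x,y\}\subset\mathcal B}u_x^2u_y^2(h_x-h_y)^2\le2^{n-1}nQ\mathcal E .$$

Lemma 1 now gives (6). For (7), use $G=1$ and $n!\ge(n/e)^n$. ∎

#### 2.2.2. Key points

The *population* of a projector is its expectation in the current state. We need a discrete adiabatic theorem (Dranov et al., 1998; Costa et al., 2022) that keeps track of path length. Our proof is a deterministic form of the argument in (Cunningham and Roland, 2026).

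Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Put $\Lambda=\tau(n+M)$, so that $\|U'\|\le\Lambda$ and $\|U''\|\le\Lambda^2$.

**Lemma 2.** *Let $\tau>0$ be arbitrary. Let $P(s)$ be an analytic orthogonal projector commuting with $U(s)$, on an interval whose ends are multiples of $1/T$. Put $\ell=\int\|P'\|_2\,ds$.*

*(a) The population of $P$ changes by at most $\ell$.*

*(b) If the eigenvalues of $U$ on the range and on the kernel of $P$ stay at distance at least $g$, the change is at most*

$$O\big(\sqrt N\,\Lambda(1+\Lambda+\ell)/(Tg^2)\big).$$

*(c) If these two sets of eigenvalues meet at only finitely many $s$, the change tends to $0$ as $T\to\infty$.*

*Proof.* Let the index $j$ refer to $s=j/T$, with $\psi_{j+1}=U_j\psi_j$. One step changes the population by $\langle\psi_{j+1}|P_{j+1}-P_j|\psi_{j+1}\rangle$. This proves (a).

For (b), split matrices into blocks according to $P$. The off-diagonal part of any matrix $X$ has norm at most $\|[U,X]\|_2/g$. The matrix $P'$ is off-diagonal and $[U,P']=-[U',P]$, so $\|P'\|_2\le2\sqrt N\Lambda/g$. Let $Y$ be the off-diagonal solution of $[Y,U]=P'U$. It satisfies $\|Y\|_2\le\|P'\|_2/g$.

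The off-diagonal parts of $P''$ and $Y'$ are controlled by

$$[U,P'']=-[U'',P]-2[U',P'],\qquad[Y',U]=P''U+P'U'-[Y,U'] .$$

Differentiating $P^2=P$ and $Y=PY+YP$ bounds their diagonal parts by $2\|P'\|_2^2$ and $2\|P'\|_2\|Y\|_2$. As $g\le2$, we obtain

$$\|P''\|_2+\|Y'\|_2=O\big(\sqrt N\Lambda(\Lambda+\|P'\|_2)/g^2\big).$$

Replacing each $P_{j+1}-P_j$ by $P_j'/T$ costs at most $T^{-1}\int\|P''\|$ in total. Moreover,

$$\langle\psi_{j+1}|P'_j|\psi_{j+1}\rangle=\langle\psi_{j+1}|Y_j|\psi_{j+1}\rangle-\langle\psi_j|Y_j|\psi_j\rangle .$$

The sum of these terms has modulus at most $2\max\|Y\|+\int\|Y'\|$. This proves (b).

For (c), apply (a) on short intervals around the exceptional points and (b) elsewhere. ∎

The next lemma bounds the length without reference to the gap. It is the reason why the second power of the gap, and not the third, determines the final exponent.

**Lemma 3.** *Under (1), on any interval where $\Delta>0$, the ground-state projector $P$ satisfies $\ell\le2N^4(2n+M)^2$.*

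*Proof.* The map $s\mapsto\zeta=e^{i\tau s}$ is injective. Since $A$ and $C$ have integer spectra,

$$\hat U(\zeta)=\zeta^{n+M}U=\zeta^{M-C}e^{i\tau A}\zeta^{n-A}$$

is a matrix polynomial of degree at most $D=2n+M$. Put $\chi(\zeta,\mu)=\det(\mu-\hat U(\zeta))$. The ground eigenvalue of $\hat U$ traces an analytic arc $(\zeta(s),\mu(s))$. One irreducible factor $\chi_0$ of $\chi$ vanishes on the whole arc. On this arc, $P=\operatorname{adj}(\mu-\hat U)/\partial_\mu\chi$.

Let $B$ belong to an orthonormal basis of the Hermitian matrices. The equation $\operatorname{tr}(BP(s))=y$ becomes

$$\operatorname{tr}\big(B\operatorname{adj}(\mu-\hat U)\big)-y\,\partial_\mu\chi=0,$$

a polynomial equation of degree at most $ND$. If $\chi_0$ divides this polynomial, then $\operatorname{tr}(BP)$ is constant. Otherwise Bézout's theorem allows at most $(ND)^2$ solutions. The function $\operatorname{tr}(BP)$ takes values in $[-1,1]$, so its total variation is at most $2(ND)^2$. Summing over the $N^2$ basis elements proves the lemma. ∎

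#### 2.2.3. Initialization and iterations

**Theorem 1.** *There is an absolute constant $a$ such that, for every formula, every step satisfying (1) and every $T\ge1$,*

$$1-p_T\le\frac{(aM/c)^{2n+6}}{\tau T}.$$

*Proof.* If $T<10n$, then $\tau T<10\pi$ and the bound is trivial for large $a$. Otherwise choose a multiple $s_1$ of $1/T$ with $1/(10n)\le1-s_1\le1/(5n)$.

On $[0,s_1]$ we have $\beta\ge\tau/(10n)$ and $R\le11nM/c$. By (7),

$$\Delta\ge\frac{c^2\tau}{5n^2}\Big(\frac{c}{44eM}\Big)^n .$$

By (4) and Lemmas 2 and 3, the ground state loses population at most

$$2^{O(n)}M^{2n+3}c^{-2n-6}/(\tau T).$$

On $[s_1,1]$ we follow the projector on all phases $\theta_j$ with $C_j=0$. Its range contains the ground state, and at $s=1$ it is spanned by the optimal assignments. By (3), these phases are separated from the others by at least $\gamma-2\beta n\ge2\tau/5$. Lemma 2 applies with $g=c\tau/5$ and $\ell\le2\sqrt N\Lambda/g$. The additional loss is $O\big(N(n+M)^2/(c^3\tau T)\big)$. ∎

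Since $M$ is at most the number of clauses, a valid step can be read directly from the formula.

```
Input:  a formula with n variables and m clauses; a number of iterations T
Output: an assignment, optimal with the probability given by Theorem 1
Begin
 1. τ = 3 / max(n, m)
 2. |ψ> = |+>^n
 3. For j from 0 to T do
 4.     |ψ> = exp(-i τ (1 - j/T) H_D) |ψ>
 5.     |ψ> = exp(-i τ (j/T) H_P) |ψ>
 6. Measure |ψ>
End
```

**Algorithm 1: Adiabatic algorithm with a guaranteed step**

## 3. SAT models and resolution

### 3.1. Formulas at the step threshold

Consider the formula

$$\varphi_r=\overline{x_1}\wedge(x_1\vee\overline{x_2})\wedge\dots\wedge(x_1\vee\dots\vee x_{r-1}\vee\overline{x_r}).$$

Its only solution is $z=0^r$, and every other assignment violates exactly one clause. The costs in this subsection depend only on Hamming weight, so we work in the permutation-symmetric subspace.

**Theorem 2.**

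*(a) If $\pi/n<\tau<\pi$, some satisfiable formula with $n$ variables and $M=1$ has $p_T\to0$.*

*(b) For every $\varepsilon>0$, there are a satisfiable formula, with repeated clauses, and a step with $\tau n<\varepsilon$ and $\tau M<\pi+\varepsilon$, such that $p_T\to0$.*

Part (a) uses the known wrap-around mechanism. In part (b) the spectrum covers only about half of the circle, and the failure comes from an exact crossing of levels.

*Proof of (a).* Take $\varphi_r$ with $r=\lfloor\pi/\tau\rfloor+1\le n$, and leave the other variables free. Then $\tau(r-1)\le\pi<\tau r<2\pi$.

Write the eigenvalues of $U$ as $e^{i(\beta r-\gamma-\vartheta)}$. Since $C=1-|z\rangle\langle z|$, the eigenvalue equation away from the poles $\vartheta\equiv2\beta j\pmod{2\pi}$ is

$$\sum_{j=0}^r2^{-r}\binom rj\cot(\beta j-\vartheta/2)=\cot(\gamma/2).$$

Let $0<s<1$. Between consecutive poles, the left side increases from $-\infty$ to $+\infty$, so each arc contains one root.

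The poles $0$ and $b=2\beta r-2\pi$ are always adjacent on the circle. They are the only two that can coincide, which happens at $\beta=\pi/r$. At that point there are $r$ roots in open arcs and one eigenvalue at the double pole. The spectrum is therefore simple for all $0<s<1$.

Follow the eigenvalue lying between $0$ and $b$. By Rellich's theorem its projector is analytic on $[0,1]$.

- As $s\to0$, the right side tends to $+\infty$. The root tends to the upper end $b=2\tau r-2\pi\in(0,2\pi)$ of its arc. The limiting eigenvector is thus orthogonal to $|+\rangle^{\otimes r}$.
- As $s\to1$, the other $r$ roots lie in $(0,2\beta r)$ and tend to $0$. Our branch therefore ends at the remaining eigenvector, which is $z$.

Lemma 2(c) gives $p_T\to0$. ∎

*Proof of (b).* Fix $n\ge3$. For each assignment of weight one, add to $\varphi_n$ a further $M-1$ copies of the clause excluding that assignment. The cost is then $0$ at weight zero, $M$ at weight one, and $1$ elsewhere.

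Let $e_0,\dots,e_n$ be the normalized symmetric states of each weight, and let $A_2$ be the compression of $A$ to $e_2,\dots,e_n$. Its top eigenvalue $\lambda\ge\sqrt{3(n-2)}$ is simple, with a positive eigenvector $f$. Treat $h=1/M$ as a small real parameter and write $(\theta,\beta,\gamma)=h(t,b,u)$.

*A double eigenvalue.* We work near $(t,b,u)=(0,\pi/\lambda,\pi)$. By (5), eigenvectors correspond to solutions of $(\sin V)v=(\cos V)Wv$. The row of $e_1$ reads $v_1=\xi(Wv)_1$, where $\xi=\cot((u-ht)/2)$. Also $W_{11}=0$ by parity. Eliminating $v_1$ and multiplying by $2/h$ leaves the analytic real symmetric matrix

$$\big(0\oplus(u-bA_2)\big)-t-\tfrac12hb^2\xi\,A|e_1\rangle\langle e_1|A+O(h^2).$$

Its block orthogonal to $e_0$ and $f$ is invertible. The Schur complement on $e_0,f$ has diagonal and off-diagonal entries

$$-t+O(h),\qquad u-b\lambda-t+O(h),\qquad h\big(-a'b^2\cot(u/2)+O(h)\big),$$

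with $a'>0$. Divide the last entry by $h$. At $h=0$, the three functions vanish at $(0,\pi/\lambda,\pi)$ with an invertible Jacobian. The implicit function theorem gives a common zero $(t_h,b_h,u_h)$, analytic in $h$. This zero is a double eigenvalue of $U$.

Choose $\tau=h(b_h+u_h)$. The algorithm meets the double eigenvalue at $s_h=u_h/(b_h+u_h)$. As $M\to\infty$, we have $\tau n\to0$ and $\tau M\to\pi(1+1/\lambda)$. Taking $n$ large and then $M$ large gives the required inequalities.

*The dynamics.* Fix a small $\eta>0$, and let $s_0$ be the value of $s_h$ at $h=0$. On $[s_0-\eta,1]$, the angle $u$ stays inside $(0,2\pi)$, so the eigenvalue near $e^{-iu}$ is isolated. On the complementary spectral subspace, $ih^{-1}\log U$ is analytic in $(h,s)$ and equals $0\oplus(u-bA_2)$ at $h=0$. In that limit, the level $0$ meets only the level $u-b\lambda$, once and with nonzero slope.

Near $s_0$, these two levels are described by an analytic Hermitian $2\times2$ matrix. Its traceless part vanishes at $s_h$. It therefore equals $(s-s_h)B(h,s)$, where $B$ is analytic and $B(0,s)$ is diagonal and nonzero in the basis $e_0,f$.

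For small $h$, there is thus an analytic rank-one eigenprojector $P(s)$ on $[s_0-\eta,1]$ within $O(h)$ of $|e_0\rangle\langle e_0|$. Its eigenvalue is simple except at $s_h$. At $s=1$ it projects on the solution, and at $s_0-\eta$ it is orthogonal to the ground state.

On $[0,s_0-\eta]$ we have $\beta n+\gamma M<\pi$ for small $h$, so the gap is positive by Proposition 1. Applying Lemma 2(c) on both intervals gives $p_T\to0$. ∎

### 3.2. A specific Hamiltonian with two wells

From now on, a *$k$-SAT formula* has distinct clauses with at most $k$ literals. An assignment violates at most one clause on each set of variables, so $M\le n^k$.

Our hard formula has an isolated solution and a distant, wide local minimum. The mixer favours the wide minimum until very late in the run. This mechanism is known (Amin and Choi, 2009; Altshuler et al., 2010; Laumann et al., 2012). Here we prove that it attains the exponent of Theorem 1.

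Fix $k\ge2$, $\omega<\pi$ and $\varepsilon>0$ with $\sigma=10k\varepsilon<1/4$. Put $r=\lfloor\varepsilon n\rfloor$ and $q=n-r$. The formula $\Phi_n$ has variables $x_1,\dots,x_q,y_1,\dots,y_r$ and three kinds of clauses:

- for each set of $k$ variables $x_i$, the clauses that forbid every non-constant pattern;
- for each $l$ and each set $S$ of $k-1$ indices, the clause $\overline{y_l}\vee\bigvee_{i\in S}x_i$;
- the unit clause $\overline{x_1}$.

With $|\cdot|$ denoting Hamming weight, the cost is

$$C(x,y)=\binom qk-\binom{|x|}k-\binom{q-|x|}k+|y|\binom{q-|x|}{k-1}+x_1 .$$

The only solution is $z=0^n$. The subcube $F=\{x=1^q\}$ has cost $1$, and we denote its uniform superposition by $f$. Counting the $k$-sets with exactly one minority bit gives

$$C\ge\Omega(n^{k-1})\cdot\operatorname{dist}(\,\cdot\,,\{z\}\cup F). \tag{8}$$

In particular $M=\Theta(n^k)$, and (1) implies $\tau=O(n^{-k})$.

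**Proposition 2.** *On $\Phi_n$, we have $p_T=o(1)$ as $n\to\infty$, uniformly over all steps satisfying (1) and all $T$ with*

$$n^{\sigma n}\le\tau T\le n^{(2k-\sigma)n}.$$

*Proof.* Constants depend only on $k,\varepsilon,\omega$. The signs $\lesssim$ and $\gtrsim$ hide a factor $2^{O(n)}$. Put $\Gamma=\beta/\gamma$. We first locate the only very small gap, and then show that the state does not follow the ground state across it.

**Step 1: if $\Gamma\ge n^{-1/2}$, then $\Delta\gtrsim\tau n^{-3k\varepsilon n}$.**

For $\Gamma\ge n^{k-1-\varepsilon}$ we have $R=O(n^{1+\varepsilon})$, and (7) suffices. If $\kappa_1(\theta_0)\ge\beta$, Lemma 1 suffices. Assume that neither case holds, and write $K=K(\theta_0)$.

We have $|\theta_0|\le\beta n=o(1)$ and $\gamma=o(\beta n)$. Hence

$$0\le2\langle f|K|f\rangle=-\theta_0-\beta r+o(\beta n).$$

Together with $\tan t\ge t$ on $[0,\pi/2)$, this gives

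$$2K\ge\gamma C+\beta(r-A)-o(\beta n).$$

Each of the two lowest eigenvectors of $K$ therefore satisfies

$$\langle C\rangle=O(n^{k-\varepsilon}),\qquad\langle A\rangle\ge r-o(n).$$

By (8) and Markov's inequality, all but $o(1)$ of its weight lies within distance $\varrho=n^{1-\varepsilon/2}$ of $z$ or of $F$.

On a Hamming ball of radius $\varrho$, the operator $A$ has norm at most $2\sqrt{n\varrho}=o(n)$. Indeed, its outward part has column sums at most $n$ and row sums at most $\varrho$. So $A$ has norm $o(n)$ on the neighbourhood of $z$, and at most $r+o(n)$ on that of $F$.

The bound on $\langle A\rangle$ now forces both eigenvectors to have weight $1-o(1)$ on the neighbourhood of $F$, whose diameter is at most $2r$. Inequality (6), with $G=1-o(1)$, $d=2r$ and $R=O(n^{k+1/2})$, proves the claim.

**Step 2: the lowest levels for $\Gamma\le n^{-1/2}$.**

If $\Gamma\le1/(4n)$, then (3) gives $\Delta\ge\gamma/2$. Assume now $1/(4n)\le\Gamma\le n^{-1/2}$.

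Let $\Pi_0$ project on $\{z\}\cup F$, and let $H$ be the compression of $\gamma C-\beta A$ to its range. The eigenvalues of $H$ are $0$ on $z$, $\gamma-\beta r$ on $f$, and at least $\gamma-\beta r+2\beta$ otherwise. A point outside $\{z\}\cup F$ has at most one neighbour inside, so $\|(1-\Pi_0)A\Pi_0\|\le\sqrt n$.

For $j\le2$ we have $|\theta_j|=O(\beta n)$, and $(\beta n)^3=o(\beta)$. With respect to $\Pi_0$, the matrix $2K(\theta_j)$ has:

- a first diagonal block $H-\theta_j+o(\beta)$;
- off-diagonal blocks of norm $O(\beta\sqrt n)$;
- a second diagonal block that is at least $\Omega(\gamma n)$, by (8).

Its Schur complement is therefore $H-\theta_j+o(\beta)$. This complement has as many negative and zero eigenvalues as $K(\theta_j)$. By Lemma 1, $\theta_j$ is within $o(\beta)$ of the eigenvalue of $H$ with the same index.

Define the interval $J=\{s:|\gamma-\beta r|\le\beta\}$. In the present range of $\Gamma$, we obtain $\Delta\ge\beta/2$ outside the interior of $J$, and $\theta_2-\theta_1\ge\beta/2$ on $J$.

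**Step 3: an almost exact eigenvector near $z$.**

On $J$ we have $\beta=\Theta(\tau/n)$ and $\gamma=\Theta(\tau)$. Let $\Pi$ be the spectral projector of the $2^r+1$ lowest phases. By (3), these phases are $O(\tau)$ and all others are $\Omega(\tau n)$.

Put $U_0=e^{-i\gamma C}$. Then $\|(U_0-1)\Pi\|=O(\tau)$. Since $|e^{-it}-1|\ge2t/\pi$ on $[0,\pi]$, it follows that

$$\|C\Pi\|=O(1),\qquad\|(1-\Pi_0)\Pi\|=O(1/n). \tag{9}$$

Let $\psi$ be a unit eigenvector with phase $\theta\in\{\theta_0,\theta_1\}$. Apply $\Pi_0$ to $e^{i\beta A}\psi=e^{i(\gamma C-\theta)}\psi$ and expand. This gives

$$\|(H-\theta)\Pi_0\psi\|=O(\tau^2+\beta/\sqrt n)=o(\beta).$$

So the projector $\Pi_2$ of the two lowest phases is within $o(1)$ of the projector on $\operatorname{span}(z,f)$. Up to a phase and an error $o(1)$, the ground state is $f$ at the left end of $J$ and $z$ at the right end.

Put $\hat z=\Pi_2z/\|\Pi_2z\|=z+o(1)$. The bound on $P'$ in the proof of Lemma 2 gives $\|\hat z'\|\lesssim1$.

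We bound tunnelling by the weight method of (Combes and Thomas, 1973). Let $\lambda=n^{k-\varepsilon}$, and let $D$ be diagonal with entries $\lambda^{\min(\max(|x|,r),\,q-r)}$. Put $\tilde A=DAD^{-1}$. The difference $\tilde A-A$ has norm at most $\lambda n$. Its rows and columns are supported on the middle region $r\le|x|\le q-r$, where $C=\Omega(n^k)$.

The circle $|\zeta-1|=\tau\sqrt n$ encloses exactly the eigenvalues belonging to $\Pi$. For $\zeta$ on this circle, put $S=|\zeta-U_0|^{-1/2}$. The entries of $S^2$ are $O(1/(\tau\sqrt n))$ everywhere and $O(1/(\tau n^k))$ on the middle region. Hence

$$\beta\|S\tilde AS\|=O(n^{-1/2}+n^{-\varepsilon})=o(1).$$

Since $\|S^{-2}\|\le3$, we have $\|S\tilde A^jS\|\le3^{j-1}\|S\tilde AS\|^j$. Summing the exponential series gives $\|S(e^{i\beta\tilde A}-1)S\|=o(1)$.

Thus $SD(\zeta-U)D^{-1}S$ is within $o(1)$ of the unitary matrix $S(\zeta-U_0)S$, and

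$$\|D(\zeta-U)^{-1}D^{-1}\|=O\big(1/(\tau\sqrt n)\big).$$

Let $\Pi_F$ project on $F$, and put

$$w=\lambda^{-(q-2r)}\le n^{-k(1-4\varepsilon)n}.$$

Integrating around the circle gives $\|\Pi_F\Pi z\|=O(w)$ and $\|\Pi_F(U-1)\Pi z\|=O(\tau\sqrt n\,w)$.

Take $\mu_0=\langle z|U\Pi|z\rangle/\langle z|\Pi|z\rangle=1+O(\tau)$. The vector $(U-\mu_0)\Pi z$ lies in the range of $\Pi$, vanishes at $z$, and has norm $\lesssim\tau w$ on $F$. By (9), its whole norm is $\lesssim\tau w$. Now apply $\Pi_2$, and replace $\mu_0$ by the minimizing value $\mu=\langle\hat z|U|\hat z\rangle$. We obtain

$$\|(U-\mu)\hat z\|=\|(U^\dagger-\bar\mu)\hat z\|\lesssim\tau w. \tag{10}$$

**Step 4: the gap opens linearly around one point.**

Let $\nu$ be the weight of $\hat z$ on the ground state, so that $\mu=\nu e^{-i\theta_0}+(1-\nu)e^{-i\theta_1}$. Define the detuning

$$d(s)=\theta_0+\theta_1+2\arg\mu .$$

Then $|d|\le\Delta$, and $d$ has the sign of $\nu-\frac12$. Inequality (10) reads

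$$\sqrt{\nu(1-\nu)}\;\Delta\lesssim\tau w. \tag{11}$$

Differentiating $\mu$ gives

$$\mu'=\langle\hat z|U'|\hat z\rangle+\langle\hat z'|(U-\mu)\hat z\rangle+\langle\hat z|(U-\mu)\hat z'\rangle .$$

The last two terms are $\lesssim\tau w$. The first is $o(\tau n)$, because $\|C\hat z\|=O(1)$, both $\hat z$ and $U^\dagger\hat z$ equal $z+o(1)$, and $\langle z|A|z\rangle=0$. By (2),

$$d'=\tau\operatorname{tr}\big(\Pi_2(C+A)\big)+o(\tau n)=\tau(r+o(n)).$$

At the two ends of $J$, the function $d$ has opposite signs and size $\Omega(\beta)$. It therefore has a single zero $s_*$, at distance $\Omega(n^{-2})$ from both ends. It follows that $\Delta\ge\tau|s-s_*|$ on $J$.

**Step 5: the state misses the transition.**

Put $\delta=n^{\varepsilon n}/\sqrt{\tau T}$. The assumed range of $\tau T$ gives

$$1/T\le\delta\le n^{-3k\varepsilon n},\qquad w/\delta\le\tau T\delta w\le n^{-(k-1)\varepsilon n}. \tag{12}$$

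Choose multiples $s_-<s_*<s_+$ of $1/T$, each at distance between $\delta$ and $2\delta$ from $s_*$.

On $[0,s_-]$ and on $[s_+,1]$, Steps 1, 2 and 4 give $\Delta\gtrsim\tau\delta$. By Lemmas 2 and 3, the ground-state population changes on each interval by $\lesssim1/(\tau T\delta^2)=n^{-2\varepsilon n}$.

By (11) and (12), $\nu(s_-)=o(1)$ and $\nu(s_+)=1-o(1)$. The state at $s_-$ thus has overlap $o(1)$ with $\hat z$.

Between $s_-$ and $s_+$ there are $O(\delta T)$ iterations. By (10), each one increases the modulus of this overlap by $\lesssim\tau w+1/T$. By (12), the total increase is $o(1)$.

The ground-state population is therefore $o(1)$ at $s_+$. It remains $o(1)$ until $s=1$, where the ground state is $z$. ∎

At $s_*$ we have $\nu=1/2$, so (11) gives $\Delta\lesssim\tau w$. Letting $\tau\to0$ shows that the Hamiltonian gap of $\Phi_n$ satisfies $\Delta_*\lesssim n^{-k(1-4\varepsilon)n}$. This justifies the comparison made in the introduction.

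### 3.3. Worst-case number of iterations

**Theorem 3.** *Fix $k\ge2$, $\omega<\pi$ and $\eta>0$. The following statements hold as $n\to\infty$, uniformly over $T$ and over all steps satisfying (1).*

*(a) On every $k$-SAT formula with $n$ variables, $p_T=1-o(1)$ whenever $\tau T\ge n^{(2k+\eta)n}$.*

*(b) On an explicit $k$-SAT formula with $n$ variables and a unique solution, $p_T=o(1)$ whenever $\tau T\le n^{(2k-\eta)n}$.*

*Both statements also hold for the continuous evolution under $(1-s)H_D+sH_P$, with its duration in place of $\tau T$.*

*Proof.* Part (a) is Theorem 1 with $M\le n^k$.

For (b), take a conjunction of satisfiable formulas on disjoint variables. The algorithm then factorizes, and each component inherits (1). It is enough that, for each value of $\tau T$, some part of the formula fails.

*Long runs.* Put $n_0=\lfloor(1-3\sigma)n\rfloor$ and $n_{i+1}=\lfloor\sigma n_i\rfloor$, stopping at the first $n_i\le\sqrt{\log n}$. Include every $\Phi_{n_i}$. These formulas use at most $(1-2\sigma)n$ variables, and the smallest size tends to infinity.

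Since $2k-\sigma>3$, consecutive failure intervals of Proposition 2 overlap for large $n$. Together they cover

$$n^{1/4}\le\tau T\le n_0^{(2k-\sigma)n_0}.$$

For small enough $\sigma$, the upper end exceeds $n^{(2k-\eta)n}$.

*Short runs.* Put $L=\lfloor n^{1/3}\rfloor$ and include $L$ copies of the chain

$$\overline{v_1}\wedge\bigwedge_{i<L}(v_i\vee\overline{v_{i+1}})\wedge(\overline{v_i}\vee v_{i+1}).$$

Suppose $\tau T\le n^{1/4}$. On each chain, the algorithm is an evolution under bounded nearest-neighbour terms for a time $t\le2n^{1/4}$.

We combine symmetry and locality, as in (Bravyi et al., 2020). Without the unit clause, the symmetry that flips all bits gives $\langle Z_L\rangle=0$. By the Lieb–Robinson bound for time-dependent interactions (Nachtergaele et al., 2019), adding a bounded term at distance $L-1$ changes this expectation by $O(e^{bt-L})$, for an absolute constant $b$. This change is $o(1)$. Each chain is thus solved with probability at most $\frac12+o(1)$, and all $L$ chains with probability $o(1)$.

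Fixing the remaining variables by unit clauses completes the formula.

Finally, fix a formula and a duration $\tau T$, and let $\tau\to0$. The product of the iterations converges to the continuous evolution. Our bounds are uniform in $\tau$, so they pass to the limit. ∎

In Algorithm 1 the step is an inverse polynomial in $n$. Its worst-case number of iterations is therefore $(n!)^{2k+o(1)}$, which is $(n!)^{6+o(1)}$ for 3-SAT.

### 3.4. SAT example

**Proposition 3.** *Assume (1), and let $A_0$ be the adjacency matrix of the subgraph of the hypercube induced by the optimal assignments. Suppose its top eigenvalue is simple, with unit eigenvector $v$. Then each optimal assignment $x$ is output with probability tending to $v_x^2$.*

*Proof.* The ground state is simple for $s<1$ by Proposition 1, and it extends analytically to $s=1$. Its population tends to $1$ by Lemma 2(c).

Consider the analytic branches with $\theta(1)=0$. Differentiate $e^{i\beta A}\psi=e^{i(\gamma C-\theta)}\psi$ at $s=1$ and project on the optimal assignments. This gives $\tau A_0\psi(1)=\theta'(1)\psi(1)$. The branch that is lowest for $s<1$ has the largest slope, so it ends at $v$. ∎

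The instance of (Bourreau et al., 2022) is

$$(x_1\vee x_2\vee\overline{x_3})\wedge(\overline{x_1}\vee\overline{x_2}\vee\overline{x_3})\wedge(\overline{x_1}\vee x_2\vee x_3)\wedge(\overline{x_1}\vee x_2\vee\overline{x_3}).$$

Its clauses exclude four different assignments, so $M=1$. With $\tau=1$ and $n=3$, condition (1) holds because $3<\pi$. The four solutions form a star with centre $(0,1,0)$. The top eigenvector of this star has entry $1/\sqrt2$ at the centre and $1/\sqrt6$ at each leaf. This explains the unequal frequencies that those authors observed (Table 1).

| Solution | Proved limit | Reported by (Bourreau et al., 2022), $T=1000$ |
|---|---|---|
| $(0,1,0)$ | $1/2$ | 51.8% |
| $(0,0,0)$ | $1/6$ | 16.6% |
| $(0,1,1)$ | $1/6$ | 15.8% |
| $(1,1,0)$ | $1/6$ | 15.8% |

**Table 1. Limiting distribution on the three-variable example**

With one more variable, the unit step violates (1). By the proof of Theorem 2(a), the same algorithm run on

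$$\varphi_4=\overline{x_1}\wedge(x_1\vee\overline{x_2})\wedge(x_1\vee x_2\vee\overline{x_3})\wedge(x_1\vee x_2\vee x_3\vee\overline{x_4})$$

finds the solution with probability tending to zero as $T\to\infty$.

## 4. Concluding remarks

A valid time step for the adiabatic algorithm can be chosen from the size of the formula alone, and the threshold $\pi/\max(n,M)$ is sharp. The proof that the gap is positive uses only that $C$ is diagonal and that $A$ is symmetric, entrywise nonnegative and irreducible. It therefore applies to other such mixers, with $\|A\|$ in place of $n$.

Convergence does not imply efficiency. In the worst case, a successful run is far longer than exhaustive search, even on 2-SAT. This lower bound concerns a single run with the linear schedule. It does not cover restarts, schedules adapted to the instance, or random formulas. On instances known to have a large gap, the bounds of (An et al., 2025) give fewer iterations than Theorem 1. The formulas of Theorem 2 use clauses of growing width, and we leave open the exact step threshold for a fixed width.
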